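\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\dt{\Delta t}
\def\eps{\varepsilon}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\ii{\mathrm{i}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\it Proof}~}{\hfill$\blacksquare$\medskip}

\title{A sharp step size condition for the Modified Craig--Sneyd scheme\\
applied to degenerate convection-diffusion equations\\ with mixed derivative terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
According to von Neumann analysis, the Modified Craig--Sneyd (MCS) scheme is unconditionally
stable for diffusion equations with mixed derivative terms once its parameter $\theta$ reaches a
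known threshold. We show that this prediction fails for degenerate diffusion, which is the usual
situation in financial mathematics, and we determine the step size condition that takes its place.
For sectorial convection-diffusion operators with an arbitrary smooth positive semidefinite
diffusion matrix, in any dimension, the scheme is proved to be stable if $\dt\le c\,(h+\nu)$.
Here $h$ is the mesh width, $\nu\ge0$ is the infimum of the diagonal diffusion coefficients, and
$\theta\neq\frac12$ is any value above the von Neumann threshold. Second-order convergence follows
for smooth compatible data. The condition is sharp: for every $\theta$, a three-dimensional example
is exponentially unstable if $\dt\ge C(h+\nu)$. The same dichotomy, with $\nu=0$, is proved for the
two-dimensional Heston model when the Feller condition is violated and the variance direction is
swept first.
\end{abstract}

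\section{Introduction}\label{intro}

Many pricing and calibration problems lead to convection-diffusion equations
\begin{equation}\label{PDE}
u_t=\sum_{i,j=1}^k a_{ij}(x)\,u_{x_ix_j}+\sum_{j=1}^k b_j(x)\,u_{x_j}+b_0(x)\,u+f(x,t)
\end{equation}
in $k\ge2$ spatial dimensions. The matrix $a=(a_{ij})$ is symmetric and positive semidefinite, and its
off-diagonal entries express correlations. As a rule it is {\it degenerate}: some diffusion
coefficient vanishes where an asset price or a variance does. Finite differences on a Cartesian grid
with mesh width $h$ turn \eqref{PDE} into a stiff system
\begin{equation}\label{ODE}
U'(t)=F(t,U(t))=AU(t)+g(t)\quad(0\le t\le T),\qquad U(0)=U_0\in\R^m .
\end{equation}
Write $F=F_0+F_1+\dots+F_k$ with $F_j(t,v)=A_jv+g_j(t)$, where $F_0$ collects the mixed derivatives
and $F_j$ ($j\ge1$) the derivatives in the $j$-th direction. For a parameter $\theta>0$ and
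$t_n=n\dt$, the {\it Modified Craig--Sneyd (MCS) scheme} of in 't Hout \& Welfert \cite{IHW09} reads
\begin{equation}\label{MCS}
\left\{\begin{array}{l}
Y_0=U_{n-1}+\dt\,F(t_{n-1},U_{n-1}),\\[3pt]
Y_j=Y_{j-1}+\theta\dt\,(F_j(t_n,Y_j)-F_j(t_{n-1},U_{n-1})),\quad j=1,\dots,k,\\[3pt]
\widehat Y_0=Y_0+\theta\dt\,(F_0(t_n,Y_k)-F_0(t_{n-1},U_{n-1})),\\[3pt]
\widetilde Y_0=\widehat Y_0+(\tfrac12-\theta)\dt\,(F(t_n,Y_k)-F(t_{n-1},U_{n-1})),\\[3pt]
\widetilde Y_j=\widetilde Y_{j-1}+\theta\dt\,(F_j(t_n,\widetilde Y_j)-F_j(t_{n-1},U_{n-1})),
\quad j=1,\dots,k,\\[3pt]
U_n=\widetilde Y_k .
\end{array}\right.
\end{equation}
This is an Alternating Direction Implicit (ADI) scheme in which the mixed derivatives are explicit.
For $\theta=\frac12$ it is the scheme of Craig \& Sneyd \cite{CS88}.

The available stability theory for \eqref{MCS} is of von Neumann type \cite{IHM11,IHM13,IHW09}. It
allows the constant matrix $a$ to be singular and imposes no restriction on $\dt$. The first
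convergence bound that is uniform in $h$ is due to in 't Hout \& Wyns \cite{IHWy16}. It concerns
$k=2$ and takes the stability of the scheme as a hypothesis, together with bounds on four auxiliary
matrices. Higher dimensions are left open there. Wyns \cite{W17} subsequently treated nonsmooth data
for a model equation with constant coefficients, and related W-methods were analyzed in
\cite{GHH24,GHHP18}. For variable coefficients there is the classical theory of other factorized
schemes for uniformly parabolic equations \cite{A67,D64,S64}. There are also results for splittings
into noncommuting operators that have no explicit mixed term \cite{HO08,HV89}. To our knowledge it has
remained open whether the stability hypothesis of \cite{IHWy16} holds for the degenerate equations to
which \eqref{MCS} is applied in practice.

In this paper we show that it need not hold, and we identify the step sizes for which stability is
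guaranteed. Put $\nu=\min_j\inf_x a_{jj}(x)$. The decisive condition is
\begin{equation}\label{CFL}
\dt\le c\,(h+\nu).
\end{equation}
Under \eqref{CFL} we prove stability in any dimension, with periodic or Dirichlet conditions on a box,
for every smooth $a\ge0$ and every $\theta\ne\frac12$ above the von Neumann threshold. The convection
is only required to make the operator sectorial. Second-order convergence follows for smooth
compatible data (Theorems \ref{th:stab}, \ref{th:conv} and \ref{th:smooth}). The analysis also applies
to the square-root boundary of the Heston model (Theorem \ref{th:heston}). Conversely, if \eqref{CFL}
is violated by a large enough factor, then there is exponential instability, whatever the value of
$\theta$. We prove this for a smooth equation in three dimensions (Theorem \ref{th:3D}) and for the
Heston model (Theorem \ref{th:hestonunstable}). Degenerate diffusion thus imposes a Courant-type
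restriction that frozen coefficients do not reveal.

Stability is measured in a norm with mixed differences, of the kind familiar from the energy method
for factorized schemes. In this norm the stability matrix is shown to satisfy Ritt's resolvent
condition, which is known to imply power boundedness \cite{L99,NZ99}. The error recursion is that of
\cite{IHWy16}.

\section{Stability and convergence analysis}\label{sec:analysis}

\subsection{Preliminaries}

Let $0<h\le1$ and $G=G_1\times\dots\times G_k$, where each $G_j$ is either $h\Z$ or a periodic grid with
mesh width $h$. The unknowns are located on $\Omega_h=\Omega_1\times\dots\times\Omega_k$, where
$\Omega_j=G_j$ in a periodic direction and $\Omega_j$ is a finite set of consecutive points otherwise.
On $\ell^2(G)$ we use $(v,w)=h^k\sum v\overline w$, with induced norms $\|\cdot\|$. We identify $\C^m$
with the functions vanishing outside $\Omega_h$ and write $\Pi$ for the orthogonal projection onto
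them. Let $E_j$ be the shift by $h$ in direction $j$, and
\[
D_j=\frac{E_j-I}{h},\qquad D_j^0=\frac{E_j-E_j^{-1}}{2h},\qquad D_j^{(2)}=\frac{E_j-2I+E_j^{-1}}{h^2}.
\]
Grid functions act by multiplication, and $(D_jf)$ denotes the differenced function. Thus
$D_jf=fD_j+(D_jf)E_j$ as operators.

We always consider a {\it family} of problems, indexed by $h$, $\dt$ and possibly the coefficients. {\it
All bounds, all $\cO$-terms and all positive constants $c$, $C$ are uniform over the family}, as is the
number of terms in any finite sum of operators below. The constants may depend on $k$ and $\theta$, and
those in global error bounds also on $T$.

Each problem comes with a number $\mu$, where $h\le\mu\le C$, and with bounded positive grid functions
$\sigma_1,\dots,\sigma_k$. Let $\cS$ consist of the real grid functions $f$ such that $f$ is bounded, and
so is each function obtained from $f$ by finitely many applications of $E_j^{\pm1}$ and
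$\mu^{1/2}\sigma_jD_j$ ($1\le j\le k$). By the product rule, $\cS$ is an algebra. Let $\cC$ be the
algebra generated by $\cS$ and the shifts. Its elements are bounded, and it is closed under adjoints.
We make three assumptions, which are verified for actual equations in Section \ref{sec:appl}.

\begin{itemize}
\item[(A1)] The functions $\mu^{1/2}/\sigma_j$, $\ \mu^{1/2}(D_i\sigma_j)$ and
$\mu^{1/2}\sigma_i(D_i\sigma_j)/\sigma_j$ belong to $\cS$ for all $i,j$.
\item[(A2)] $A_j=\Pi\,\mathsf A_j\Pi$ for $0\le j\le k$, where
\[
\mathsf A_0\in\sum_{i\ne j}\rho_{ij}\sigma_i\sigma_jD_i^0D_j^0+\mu^{-1}\cC,\qquad
\mathsf A_j\in\sigma_j^2D_j^{(2)}+\cC D_j+\mu^{-1}\cC\quad(j\ge1).
\]
Here $\rho_{ij}=\rho_{ji}\in\cS$ and $|\rho_{ij}|\le\gamma\le1$. For $j\ge1$, the operator
$\mathsf A_j$ contains shifts in direction $j$ only.
\item[(A3)] There is a constant $K>0$ such that
$|\im(Av,v)|\le K\big(K\|v\|^2-\re(Av,v)\big)$ for all $v\in\C^m$.
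\end{itemize}

Set $Z=\dt A$, $Z_j=\dt A_j$, $Q_j=I-\theta Z_j$, $P=Q_1\cdots Q_k$ and
\[
\Theta=\theta Z_0+(\tfrac12-\theta)Z,\qquad S=P+\Theta=P-\theta\sum_{j=1}^kZ_j+\tfrac12Z .
\]
The {\it stability matrix} of \eqref{MCS} is (see \cite{IHWy16} or Section \ref{sec:conv})
\begin{equation}\label{R}
R=I+P^{-1}SP^{-1}Z .
\end{equation}
The indicator function of $\Omega_i$ commutes with $\mathsf A_j$ whenever $j\ne0,i$. Therefore
\begin{equation}\label{compress}
A_{j_1}\cdots A_{j_r}=\Pi\,\mathsf A_{j_1}\cdots\mathsf A_{j_r}\Pi
\qquad\text{for distinct } j_1,\dots,j_r\ge1 .
\end{equation}
Finally, define
\begin{equation}\label{thetastar}
\theta_*=\sup_{s_1,\dots,s_k\ge0}\
\frac{\sum_js_j^2+\gamma\sum_{i\ne j}s_is_j}{2\big(\prod_j(1+s_j^2)+\sum_js_j^2\big)} .
\end{equation}
This is the von Neumann threshold. Indeed, with $s_j^2=-\theta z_j$, the inequality $\theta\ge\theta_*$
says that the scalar version of $S$ is nonnegative for all constant diffusion matrices with
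$|a_{ij}|\le\gamma\sqrt{a_{ii}a_{jj}}$. One always has $\theta_*\le\frac14(1+(k-1)\gamma)$. By
\cite{IHM13},
\[
\theta_*=\max\{\tfrac14,\tfrac16(1+\gamma)\}\quad(k=2),\qquad
\theta_*=\max\{\tfrac14,\tfrac2{13}(1+2\gamma)\}\quad(k=3).
\]

\subsection{Estimates in a mixed norm}

Put $\eps=(\dt/\mu)^{1/2}$ and assume $\eps\le1$. Define
\[
X_j=\sqrt{\theta\dt}\;\sigma_jD_j,\qquad N_j=\tfrac12(I+E_j^{-1}),\qquad \Gamma_{ij}=N_i^*\rho_{ij}N_j ,
\]
so that $\Gamma_{ij}^*=\Gamma_{ji}$ and $\|\Gamma_{ij}\|\le\gamma$. For $J=\{j_1<\dots<j_r\}$ let
$X_J=X_{j_1}\cdots X_{j_r}$ and $A_J=A_{j_1}\cdots A_{j_r}$, with empty products equal to $I$. The {\it mixed
norm} is
\[
\|v\|_X^2=\sum_{J\subset\{1,\dots,k\}}\|X_Jv\|^2\ \ge\ \|v\|^2 .
\]

\begin{lemma}\label{le:comm}
Assume (A1), (A2). Then
\begin{itemize}
\item[(a)] $[X_j,\cC]\subset\eps\,\cC$ and $X_j^*+E_j^{-1}X_j\in\eps\,\cC$;
\item[(b)] $X_iX_j-\theta\dt\,\sigma_i\sigma_jD_iD_j\in\eps(\cC X_j+\cC)$;
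\item[(c)] $\theta\dt\,\mathsf A_j+X_j^*X_j\in\eps(\cC X_j+\cC)$ for $j\ge1$;
\item[(d)] $\theta\dt\,\mathsf A_0+\sum_{i\ne j}X_i^*\Gamma_{ij}X_j\in\eps(\sum_j\cC X_j+\cC)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\sqrt{\dt}=\eps\mu^{1/2}$, parts (a) and (b) follow from (A1) and the identities
\begin{gather*}
[X_j,f]=\sqrt{\theta\dt}\,\sigma_j(D_jf)E_j,\qquad
[E_i,X_j]=\sqrt{\theta\dt}\,(D_i\sigma_j)(E_j-I)E_i,\\
X_j^*=-E_j^{-1}\big(X_j+\sqrt{\theta\dt}\,(D_j\sigma_j)E_j\big),\qquad
X_iX_j-\theta\dt\,\sigma_i\sigma_jD_iD_j=\sqrt{\theta\dt}\,\frac{\sigma_i(D_i\sigma_j)}{\sigma_j}X_jE_i .
\end{gather*}
Modulo $\eps(\cC X_j+\cC)$ we now have
$\theta\dt\,\sigma_j^2D_j^{(2)}\equiv X_jX_jE_j^{-1}\equiv E_j^{-1}X_jX_j\equiv-X_j^*X_j$. Further,
$\dt D_j=\eps\,\theta^{-1/2}(\mu^{1/2}/\sigma_j)X_j$ and $\dt/\mu=\eps^2$. This gives (c).

For (d), use $D_j^0=D_jN_j$ and $E_i^{-1}N_i^*=N_i$. Modulo $\eps(\cC X_i+\cC X_j+\cC)$,
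\[
\theta\dt\,\rho_{ij}\sigma_i\sigma_jD_i^0D_j^0\equiv\rho_{ij}N_iX_iN_jX_j,\qquad
-X_i^*\Gamma_{ij}X_j\equiv N_i\rho_{ij}X_iN_jX_j .
\]
The right-hand sides are congruent, because
$[N_i,\rho_{ij}]X_i=-\frac12E_i^{-1}\sqrt{\theta\dt}\,\sigma_i(D_i\rho_{ij})(E_i-I)\in\eps\,\cC$.
\end{proof}

A {\it word} is a finite product of elements of $\cC$ and of factors $X_j$, $X_j^*$. For
$J_1,J_2\subset\{1,\dots,k\}$, consider the words in which, for each $j$, the number of factors $X_j$ or
$X_j^*$ is at most the number of the sets $J_1,J_2$ that contain $j$. Let $\cW(J_1,J_2)$ be the set of
finite sums of such words. We write $\cW$ if $J_1=J_2=\{1,\dots,k\}$.

\begin{lemma}\label{le:words}
Assume (A1). Moving a factor $X_j$ or $X_j^*$ to another position in a word of $\cW(J_1,J_2)$ changes
the word by an element of $\eps\cW(J_1,J_2)$. Each element of $\cW(J_1,J_2)$ is a finite sum of terms
$X_J^*\,B\,X_{J'}$ with $J\subset J_1$, $J'\subset J_2$ and $B\in\cC$. In particular,
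$|(Wv,w)|\le C\|v\|_X\|w\|_X$ for $W\in\cW$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:comm}(a,b), the commutator of $X_j$ or $X_j^*$ with an element of $\cC$ lies in
$\eps\,\cC$. Likewise, the commutator of $X_i$ or $X_i^*$ with $X_j$ or $X_j^*$ lies in
$\eps(\cC X_i+\cC X_j+\cC)$. This proves the first assertion. Next, $X_j^*\in\cC X_j+\cC$ and
$X_j\in\cC X_j^*+\cC$, so stars may be added or removed as required by $J_1$ and $J_2$. Then move the
starred factors to the left and the other $X$-factors to the right, and sort them. All correction terms
have fewer $X$-factors, so the second assertion follows by induction on their number.
\end{proof}

The next lemma is an operator version of \eqref{thetastar}. It is proved in Appendix \ref{app}.

\begin{lemma}\label{le:garding}
Assume (A1), (A2). For each $\delta>0$ there is $\eps_0>0$ such that, if $\eps\le\eps_0$ and
$v\in\ell^2(G)$,
\[
\sum_j\|X_jv\|^2+\sum_{i\ne j}(\Gamma_{ij}X_jv,X_iv)\le
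2\theta_*\Big(\|v\|_X^2+\sum_j\|X_jv\|^2\Big)+\delta\|v\|_X^2 .
\]
\end{lemma}

\subsection{Main stability theorem}

\begin{theorem}\label{th:stab}
Assume (A1)--(A3), $\theta>\theta_*$ and $\theta\ne\frac12$. Then there are constants $c,C>0$ such that,
whenever $0<\dt\le c\mu$, the matrices $Q_1,\dots,Q_k$ are invertible and
\[
\|R^nv\|_X\le Ce^{Ct_n}\|v\|_X\qquad(v\in\C^m,\ n\ge0).
\]
\end{theorem}
\begin{proof}
Throughout, $\eps$ is taken sufficiently small.

{\it Step 1: reduction.} Define Hermitian $m\times m$ matrices by
\[
(Hv,v)=\|v\|_X^2,\qquad (H_1v,v)=\sum_j\|X_jv\|^2,\qquad (H_0v,v)=\sum_{i\ne j}(\Gamma_{ij}X_jv,X_iv),
\]
and let $H_2=H-H_1\ge0$. For any matrix $B$ write $\widehat B=H^{-1/2}BH^{-1/2}$. Lemmas \ref{le:comm}
and \ref{le:words} give $\prod_j(I-\theta\dt\,\mathsf A_j)\in\sum_JX_J^*X_J+\eps\cW$. Together with
\eqref{compress} they yield
\begin{equation}\label{hats}
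\widehat P=I+\cO(\eps),\qquad -\theta\sum_{j=1}^k\widehat Z_j=\widehat H_1+\cO(\eps),\qquad
-\theta\widehat Z_0=\widehat H_0+\cO(\eps),
\end{equation}
where $\widehat H_0$ and $\widehat H_1$ are $\cO(1)$. In particular $P$ is invertible, and hence so is each
$Q_j$. Let $L=-\widehat Z+K\dt\,H^{-1}$ and $L_0=\frac12(L+L^*)$. By (A3),
\begin{equation}\label{sector}
L_0\ge0,\qquad |\im(Lv,v)|\le K\,(L_0v,v).
\end{equation}
By \eqref{hats} and $\dt\le C\eps^2$,
\[
L=L_0+\cO(\eps),\qquad \theta L_0=\widehat H_1+\widehat H_0+\cO(\eps),\qquad \widehat S=S_0+\cO(\eps),
\]
where
\[
S_0=I+\widehat H_1-\tfrac12L_0=2I-\widehat H_2-\tfrac12L_0 .
\]
Lemma \ref{le:garding} gives $S_0\ge(1-\theta_*/\theta-\delta/(2\theta)-C\eps)I$. Choosing $\delta$
small, we obtain $cI\le S_0\le2I$. Consequently $B=\widehat P\widehat S^{-1}\widehat P$ exists, and
\begin{equation}\label{R0}
B=S_0^{-1}+\cO(\eps),\qquad H^{1/2}RH^{-1/2}=R_0+\cO(\dt),\qquad R_0=I-B^{-1}L .
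\end{equation}

{\it Step 2: there is a constant $\delta_0>0$ with $L_0\le(2-\delta_0)S_0^{-1}$.} This is equivalent to
$L_0^{1/2}S_0L_0^{1/2}\le(2-\delta_0)I$. We have
\[
2I-L_0^{1/2}S_0L_0^{1/2}=\tfrac12(2I-L_0)^2+L_0^{1/2}\widehat H_2L_0^{1/2}\ \ge0 .
\]
Let $\alpha^2$ be the value of this form at a unit vector $v$, and suppose $0\le\alpha\le1$. Then
$\|(2I-L_0)v\|\le\sqrt2\,\alpha$, and hence $\|(\sqrt2\,I-L_0^{1/2})v\|\le\alpha$. Also
$\|\widehat H_2^{1/2}L_0^{1/2}v\|\le\alpha$. As $0\le\widehat H_2\le I$, it follows that
$(\widehat H_2v,v)\le2\alpha^2$.

Now $X_i^*\Gamma_{ij}X_j\in\cC X_{\{i,j\}}+\eps\cW$ for $i\ne j$, while
$(H_2w,w)=\|w\|^2+\sum_{|J|\ge2}\|X_Jw\|^2$. Therefore
$|(\widehat H_0v,v)|\le C(\widehat H_2v,v)+C\eps$, and
\[
2\theta=\theta(L_0v,v)+\cO(\alpha)=1-(\widehat H_2v,v)+(\widehat H_0v,v)+\cO(\alpha+\eps)
=1+\cO(\alpha+\eps).
\]
Since $\theta\ne\frac12$, this bounds $\alpha$ from below, as required.

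{\it Step 3: the resolvent.} For a unit vector $v$ put $\zeta=(Lv,v)/(Bv,v)$. By \eqref{R0} we have
$|(Bv,v)|\ge\frac14$ and $\arg(Bv,v)=\cO(\eps)$. Hence \eqref{sector} and Step 2 give
\[
|\im\zeta|\le C\,\re\zeta,\qquad |\im\zeta|\le C\eps,\qquad \re\zeta\le2-\delta_0+C\eps .
\]
Thus $|\zeta|^2\le(2-\frac12\delta_0)\re\zeta$. This yields
$1-|1-\zeta|^2\ge\frac12\delta_0\re\zeta$, and so $1-|1-\zeta|\ge c|\zeta|$. For $|z|>1$ we get
$|z-1+\zeta|\ge c|\zeta|$, whence $|z-1|\le C|z-1+\zeta|$. In other words,
$|(((z-1)B+L)v,v)|\ge c|z-1|$ for all unit vectors $v$. Therefore
\begin{equation}\label{ritt}
\|(zI-R_0)^{-1}\|=\|((z-1)B+L)^{-1}B\|\le\frac{C_1}{|z-1|}\qquad(|z|>1).
\end{equation}

{\it Step 4: the powers.} Integrate over the circle $|z|=r=1+1/(n+1)$. By \eqref{ritt},
\[
\|R_0^n\|=\Big\|\frac1{2\pi\ii\,(n+1)}\oint z^{n+1}(zI-R_0)^{-2}\,dz\Big\|
\le\frac{C_1^2\,r^{n+2}}{(n+1)(r^2-1)}\le eC_1^2=:M .
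\]
Expanding the product gives $\|(R_0+\cO(\dt))^n\|\le M(1+CM\dt)^n$. In view of \eqref{R0}, this proves
the theorem.
\end{proof}

Let $\|f\|_{X'}=\|H^{-1/2}f\|\le\|f\|$ denote the dual norm. From \eqref{hats} we also have
\begin{equation}\label{Pbounds}
\|P^{-1}f\|_X\le2\|f\|_{X'},\qquad\|\Theta v\|_{X'}\le C\|v\|_X .
\end{equation}
In particular, $\|R^nP^{-1}\|\le Ce^{Ct_n}$ in the ordinary $\ell^2$-norm.

\subsection{Local discretization errors and main convergence theorem}\label{sec:conv}

Let $w(t)\in\R^m$ be a comparison function with $w(0)=U_0$. It may be the semidiscrete solution, or the
restriction to $\Omega_h$ of the solution of \eqref{PDE}. Define
\[
\varphi_j(t)=F_j(t,w(t)),\qquad \varphi=\sum_{j=0}^k\varphi_j,\qquad \chi=w'-\varphi,\qquad
\psi=\tfrac12w''-\theta\sum_{j=1}^k\varphi_j' .
\]
Thus $\chi$ is the spatial truncation error, and it vanishes if $w=U$. Let $P_j=Q_1\cdots Q_{j-1}$, and let
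$\delta$ denote the increment from $t_{n-1}$ to $t_n$. Eliminating the intermediate stages of
\eqref{MCS} gives
\begin{align*}
P(Y_k-U_{n-1})&=\Phi,\qquad\text{where}\quad
\Phi=\dt\,F(t_{n-1},U_{n-1})+\theta\dt\sum_{j=1}^kP_j\,\delta g_j,\\
P(U_n-U_{n-1})&=\Phi+\Theta(Y_k-U_{n-1})+\dt\,\big(\theta\,\delta g_0+(\tfrac12-\theta)\,\delta g\big).
\end{align*}
Insert $w(t_{n-1})$ for $U_{n-1}$, and $w(t_n)$ for both $Y_k$ and $U_n$. Since
$P=I-\theta\sum_{j\ge1}P_jZ_j$, the defects in these two equations are
\begin{align*}
r_n&=\delta w-\dt\,\varphi(t_{n-1})-\theta\dt\sum_{j=1}^kP_j\,\delta\varphi_j,\\
\widetilde r_n&=\delta w-\tfrac12\dt\,\big(\varphi(t_{n-1})+\varphi(t_n)\big)
+\theta\dt\sum_{j=1}^k(I-P_j)\,\delta\varphi_j .
\end{align*}
Hence the global errors $e_n=w(t_n)-U_n$ satisfy
\begin{equation}\label{recursion}
e_n=Re_{n-1}+d_n,\qquad d_n=P^{-1}\big(\Theta P^{-1}r_n+\widetilde r_n\big).
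\end{equation}
We use two smoothness conditions. In both, boundedness refers to $\|\cdot\|$ on $[0,T]$.
\begin{itemize}
\item[(B1)] $w''$, $w'''$, $\varphi_j''$ and $A_J\varphi_j'$ are bounded for $1\le j\le k$ and
$J\subset\{1,\dots,j-1\}$.
\item[(B2)] $A_0\psi$ and $A_J\psi$ are bounded for $J\subset\{1,\dots,k\}$.
\end{itemize}

\begin{theorem}\label{th:conv}
Under the assumptions of Theorem \ref{th:stab}, let $\dt\le c\mu$ and let (B1), (B2) hold. Then
\[
\|e_n\|\le\|e_n\|_X\le C\Big((\dt)^2+\max_{0\le t\le T}\|\chi(t)\|\Big)\qquad(t_n\le T).
\]
Without (B2), the same bound holds with $\dt$ in place of $(\dt)^2$.
\end{theorem}
\begin{proof}
Put $\omega=(\dt)^3+\dt\max\|\chi\|$. The matrix $I-P_j$ is a linear combination of the
$(\dt)^{|J|}A_J$ with $\emptyset\ne J\subset\{1,\dots,j-1\}$. Taylor expansion and (B1) therefore give
\[
\widetilde r_n=\cO(\omega),\qquad r_n=(\dt)^2\psi(t_{n-1})+\cO(\omega).
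\]
By \eqref{Pbounds},
$\|d_n\|_X\le C\omega+2(\dt)^2\|\Theta P^{-1}\psi(t_{n-1})\|_{X'}$, and the last norm is $\cO(1)$. Under
(B2) it is $\cO(\dt)$, because $\Theta P^{-1}\psi=\Theta\psi+\Theta P^{-1}(I-P)\psi$. Now sum
\eqref{recursion} and apply Theorem \ref{th:stab}.
\end{proof}

\section{The assumptions for degenerate equations}\label{sec:appl}

\subsection{Equations with smooth coefficients}

Consider \eqref{PDE} on a box, with a periodic or a Dirichlet condition in each direction. Let the
coefficients be real, smooth on $\R^k$, bounded together with all their derivatives, and periodic in
the periodic directions. Assume that on $\R^k$
\begin{equation}\label{acond}
a\ge0,\qquad |a_{ij}|\le\gamma\sqrt{a_{ii}a_{jj}}\quad(i\ne j),
\end{equation}
where $\gamma=1$ is always allowed. Write $|\xi|_a^2=\xi^*a\,\xi$. Concerning the convection, we assume
that there is a real matrix function $q$, with the same regularity, whose symmetric part is $a$ and
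for which
\begin{equation}\label{bcond}
|\xi^{\rm T}q\,\xi'|\le K_0|\xi|_a|\xi'|_a,\qquad
|\widetilde b^{\rm T}\xi|\le K_0|\xi|_a\qquad(\xi,\xi'\in\R^k),
\qquad \widetilde b_j=b_j-\sum_i\partial_iq_{ij} .
\end{equation}
The differential operator then equals $\nabla\cdot(q\nabla u)+\widetilde b\cdot\nabla u+b_0u$, and
\eqref{bcond} is the usual condition for it to be sectorial. It holds for all uniformly parabolic
equations, and for $\nabla\cdot(a\nabla u)$ with any $a\ge0$. It also holds for
$\sin^2\!x_2\,u_{x_1x_1}+2\rho\sin x_2\,u_{x_1x_2}+u_{x_2x_2}$ with $|\rho|<1$, by taking $q_{21}=0$. Some
condition on $b$ is to be expected, since for $k\ge3$ pure convection already causes von Neumann
instability in schemes of this type, cf.~\cite{Hun98}.

We employ the standard central differences,
\[
\mathsf A_0=\sum_{i\ne j}a_{ij}D_i^0D_j^0,\qquad \mathsf A_j=a_{jj}D_j^{(2)}+b_jD_j^0+b_0/k .
\]
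The source term $f$ is included in $g_0$, and each $g_j$ contains the Dirichlet data that belong to
$\mathsf A_j$. Recall that $\nu=\min_j\inf a_{jj}$.

\begin{theorem}\label{th:smooth}
Assume \eqref{acond}, \eqref{bcond}, $\theta>\theta_*$ and $\theta\ne\frac12$. Then the MCS scheme is
stable in the sense of Theorem \ref{th:stab} whenever $\dt\le c\,(h+\nu)$. The constants depend only on
$k$, $\theta$, $\gamma$, $K_0$ and the bounds on the coefficients, on $q$ and on their derivatives.

For these step sizes and a smooth solution $u$ of the periodic problem, there holds
\[
\|u(\cdot,t_n)-U_n\|\le C\big((\dt)^2+h^2\big)\qquad(t_n\le T),
\]
where $C$ also depends on $u$ and $T$. For a smooth solution with time-independent Dirichlet data, the
same bound holds under (B2), and the bound $C(\dt+h^2)$ holds without it.
\end{theorem}
\begin{proof}
{\it Assumptions (A1), (A2).} Take $\mu=h+\nu$, $\sigma_j=(a_{jj}+h)^{1/2}$ and
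$\rho_{ij}=a_{ij}/(\sigma_i\sigma_j)$. We use Glaeser's inequality \cite{G63}: a nonnegative function
$\phi$ on $\R^k$ with bounded second derivatives satisfies $|\nabla\phi|\le C\sqrt\phi$. Applied to
$a_{jj}$ and to $a_{ii}+a_{jj}\pm2a_{ij}$, it gives $|\nabla a_{ij}|\le C(\sigma_i+\sigma_j)$. Since
$\mu^{1/2}\le\sigma_j\le C$, we obtain for all multi-indices $\alpha$ that
\[
|\partial^\alpha\sigma_j^{\pm1}|\le C_\alpha\sigma_j^{\pm1-|\alpha|},\qquad
|\partial^\alpha a_{ij}|\le C_\alpha\sigma_i\sigma_j\,\mu^{-|\alpha|/2}.
\]
Consider the algebra of smooth functions $\phi$, periodic in the periodic directions, with
$|\partial^\alpha\phi|\le C_\alpha\mu^{-|\alpha|/2}$ for all $\alpha$. It contains $\sigma_j$,
$\mu^{1/2}/\sigma_j$, $\rho_{ij}$, $b_j$ and $\partial_i\sigma_j$. As $D_i\phi$ is an average of translates
of $\partial_i\phi$, it also contains $(D_i\sigma_j)$ and is closed under $\mu^{1/2}\sigma_iD_i$. Its
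restrictions to $G$ therefore belong to $\cS$. This proves (A1). Condition (A2) follows from
$hD_j^{(2)}=(I-E_j^{-1})D_j$ and $D_j^0=N_jD_j$.

{\it Assumption (A3).} For a function $\phi$ with bounded derivatives,
\[
[D_i^0,\phi]=(\partial_i\phi)\big(I+\tfrac12h^2D_i^{(2)}\big)+\cO(h),\qquad
[D_i^{(2)},\phi]=2(\partial_i\phi)D_i^0+\cO(1).
\]
Also $D_j^{(2)}=(D_j^0)^2-\frac14h^2(D_j^{(2)})^2$. Using these three identities we find
\begin{equation}\label{Aform}
\sum_{j=0}^k\mathsf A_j=\sum_{i,j}D_i^0q_{ij}D_j^0-\frac{h^2}4\sum_jD_j^{(2)}a_{jj}D_j^{(2)}
+\sum_j\widetilde b_jD_j^0-\frac{h^2}2\sum_{i\ne j}D_i^{(2)}(\partial_iq_{ij})D_j^0+\cO(1).
\end{equation}
The terms with $i=j$ in the fourth sum have cancelled against the commutators arising from the second.
Let $\nabla_hv=(D_1^0v,\dots,D_k^0v)$ and
\[
\cE=\big\|\,|\nabla_hv|_a\big\|^2+\tfrac14\sum_j\|h\sqrt{a_{jj}}\,D_j^{(2)}v\|^2 .
\]
By \eqref{bcond}, the first two sums in \eqref{Aform} contribute to $(Av,v)$ a number with real part
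$-\cE$ and imaginary part $\cO(\cE)$. The third sum contributes $\cO(\cE^{1/2}\|v\|)$.

For the fourth sum, fix a real unit vector $\xi$ and apply Glaeser's inequality to the two nonnegative
functions $\frac12K_0(a_{ii}+|\xi|_a^2)\pm\sum_jq_{ij}\xi_j$. Together with
$|\partial_ia_{ii}|\le C\sqrt{a_{ii}}$ this gives, first for real and then for complex $\xi$,
\[
\Big|\sum_{j\ne i}(\partial_iq_{ij})\,\xi_j\Big|\le C\big(\sqrt{a_{ii}}\,|\xi|+|\xi|_a\big).
\]
Hence the contribution of the fourth sum is at most
\[
C\sum_i\Big(\|h\nabla_hv\|\,\|h\sqrt{a_{ii}}\,D_i^{(2)}v\|+\big\|\,|\nabla_hv|_a\big\|\,\|h^2D_i^{(2)}v\|\Big)
\le C\cE^{1/2}\|v\| .
\]
So $-\re(Av,v)\ge\frac12\cE-C\|v\|^2$ and $|\im(Av,v)|\le C(\cE+\|v\|^2)$, which implies (A3).

{\it Convergence.} Let $w$ be the restriction of $u$, so that $\chi=\cO(h^2)$. In the periodic case (B1)
and (B2) concern difference quotients of smooth functions, and hence they hold. For time-independent
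Dirichlet data, $u_t$ and $u_{tt}$ vanish on the Dirichlet boundary. Since $\varphi_j'=A_jw'$,
condition (B1) then follows from \eqref{compress}. Theorem \ref{th:conv} completes the proof.
\end{proof}

\subsection{The Heston model}\label{sec:heston}

Let $x$ be the logarithm of the forward price and $y\ge0$ the variance. In the Heston model \cite{H93}
the undiscounted option value satisfies
\begin{equation}\label{heston}
u_t=\tfrac12y\,(u_{xx}-u_x)+\rho\sigma y\,u_{xy}+\tfrac12\sigma^2y\,u_{yy}+\kappa(\eta-y)\,u_y ,
\end{equation}
with $\kappa,\eta,\sigma>0$ and $|\rho|<1$. We consider the case
\[
\beta=2\kappa\eta/\sigma^2<1 ,
\]
in which the Feller condition is violated. This is common for calibrated parameters.

Take a $2\pi$-periodic grid in $x$ and the points $y=lh$, $0\le l<m_2=\lceil y_{\max}/h\rceil$, with a
Dirichlet condition at $l=m_2$. Central differences are used for $l\ge1$. At $l=0$ the equation reduces
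to $u_t=\kappa\eta\,u_y$, and we use the forward difference. Thus
\[
A_0=\rho\sigma yD_x^0D_y^0,\qquad A_x=\tfrac12y\,(D_x^{(2)}-D_x^0),\qquad A_y=A_y^\circ-\kappa yD_y^0,
\]
where
\[
(A_y^\circ v)_l=\frac{\sigma^2}{2h}\big(p_l(v_{l+1}-v_l)-q_l(v_l-v_{l-1})\big),
\]
with $p_0=\beta$, $q_0=0$ and $p_l=l+\frac12\beta$, $q_l=l-\frac12\beta$ for $l\ge1$. Define weights by
\begin{equation}\label{weights}
\pi_0=1,\qquad\pi_{l+1}=\pi_l\,p_l/q_{l+1} .
\end{equation}
Since $p_l/q_{l+1}=1+(\beta-1)/l+\cO(l^{-2})$, the weight $\pi_l$ is comparable to $(l+1)^{\beta-1}$. These
weights are a discrete analogue of the weight $y^{\beta-1}$ in the variational theory of \eqref{heston},
cf.~\cite{DF11}.

\begin{theorem}\label{th:heston}
Let $\beta<1$ and $|\rho|<1$. The matrices $\pi^{1/2}A_j\pi^{-1/2}$ satisfy (A1)--(A3) with $\mu=h$ and
$\gamma=|\rho|$, for either order of the two directions. Hence, if
$\theta>\max\{\frac14,\frac16(1+|\rho|)\}$ and $\theta\ne\frac12$, then Theorems \ref{th:stab} and
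\ref{th:conv} hold in the weighted norms whenever $\dt\le ch$. This includes $\theta=\frac13$.
\end{theorem}
\begin{proof}
Let $d(y)=0$ for $y\le0$ and $d(y)=y$ on $[0,y_{\max}+1]$. Continue $d$ smoothly to a nondecreasing,
eventually constant function with $d(y)\le y$ for $y\geq 0$. Extend the operators to $y\in h\Z$ by
replacing $y$ with $d(y)$, and put $\pi_l=1$ for $l<0$. Take
\[
\sigma_x^2=\tfrac12(d+h),\qquad \sigma_y^2=\tfrac12\sigma^2(d+h),\qquad \rho_{xy}=\rho .
\]
Let $\cS^r$ be the set of grid functions $\phi$ of $y$ with $|D_y^p\phi|\le C_p(d+h)^{r-p}$ for all
$p\ge0$. These sets are invariant under shifts, and
\[
\cS^r\cS^{r'}\subset\cS^{r+r'},\qquad D_y\cS^r\subset\cS^{r-1},\qquad (d+h)^r\in\cS^r,\qquad
h^{1/2}\cS^{-1/2}\subset\cS^0 .
\]
It follows that $\cS^0\subset\cS$ and that (A1) holds.

Bounded functions supported on a fixed number of grid points next to $y=0$ belong to $\cS^0$. Thus all
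first-order terms, the boundary formula, and the effect of replacing $d$ by $d+h$ lie in $h^{-1}\cC$.
For $l\ge2$, the quantity $(\pi_l/\pi_{l\pm1})^{1/2}-1$ is a smooth function of $1/l$ that vanishes at
zero. Hence it belongs to $h\cS^{-1}$. The second-order terms have coefficients in $h^{-2}\cS^1$, so
conjugation with $\pi^{1/2}$ changes them by elements of $h^{-1}\cC$. This proves (A2).

For (A3) we work with the original matrices and the inner product
$(v,w)_\pi=h^2\sum\pi_lv\overline w$. Put $\cE_x=\|\sqrt y\,D_xv\|_\pi^2$ and
$\cE_y=\|\sqrt{hp_l}\,D_yv\|_\pi^2$. Summation by parts and \eqref{weights} give
\[
-(yD_x^{(2)}v,v)_\pi=\cE_x,\qquad -(A_y^\circ v,v)_\pi=\tfrac12\sigma^2\cE_y .
\]
Clearly $\|\sqrt y\,D_x^0v\|_\pi^2\le\cE_x$. Since $\beta\le1$, we have $l/p_l+(l+1)/q_{l+1}\le2$ for all
$l\ge0$. This is the inequality $\frac12(l\pi_l+(l+1)\pi_{l+1})\le\pi_lp_l$, and it yields
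$\|\sqrt y\,D_y^0v\|_\pi^2\le\cE_y$. Therefore
\[
|(A_0v,v)_\pi|\le\tfrac12|\rho|\,(\cE_x+\sigma^2\cE_y).
\]
The two remaining terms of $(Av,v)_\pi$ are $\cO((\cE_x+\cE_y)^{1/2}\|v\|_\pi)$. As $|\rho|<1$, (A3)
follows.
\end{proof}

\section{Necessity of the step size condition}\label{sec:sharp}

We give lower bounds for the spectral radius $r(R)$. They imply exponential growth of $R^n$ in every
norm, and they hold for every $\theta>0$.

\subsection{An equation with smooth coefficients}

For $0\le\nu\le1$ consider, with period $2\pi$ in each direction,
\begin{equation}\label{grushin}
u_t=(\nu+\sin^2\!x_2)\,(u_{x_1x_1}+u_{x_3x_3})+u_{x_2x_2}.
\end{equation}
This family satisfies \eqref{acond} and \eqref{bcond} uniformly in $\nu$, with $\gamma=0$.

\begin{theorem}\label{th:3D}
For each $\theta>0$ there are constants $c,C>0$ such that the MCS scheme for \eqref{grushin} satisfies
\[
r(R)\ge\max\Big\{2,\ c\,\Big(\frac{\dt}{h+\nu}\Big)^{1/2}\Big\}\qquad\text{whenever}\quad
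C(h+\nu)\le\dt\le1 .
\]
\end{theorem}
\begin{proof}
Let $\mu=h+\nu$ and $j=\lceil(\mu\dt)^{-1/2}\rceil$. Then $jh\le2$, so that
$\Lambda=4\theta\dt\,h^{-2}\sin^2(jh/2)$ is comparable to $1/\mu$. On the invariant subspace of grid
functions $e^{\ii j(x_1+x_3)}v(x_2)$, both $Q_1$ and $Q_3$ act as multiplication by
$\phi=1+\Lambda(\nu+\sin^2\!x_2)$. Hence $P=\phi\,Q_2\,\phi$ is symmetric positive definite, and
$-Z\ge-Z_2$ is symmetric. The smallest eigenvalue $\lambda$ of $P^{-1}Z$ on this subspace therefore
satisfies, in the one-dimensional grid norm,
\[
\lambda\le-\dt\,\|D_2v\|^2/(Pv,v)\qquad(v\ne0).
\]
Choose $v=f/\phi$ with $f(x_2)=\max\{1-|x_2|/\sqrt{\dt},0\}$ on $[-\pi,\pi]$. Then
\[
(Pv,v)=\|f\|^2+\theta\dt\,\|D_2f\|^2\le C\sqrt{\dt}.
\]
We have $\phi(0)\le C_1$. As $\mu$ is small and $h\le\sqrt\mu$, there is a grid point
$0<x^*\le C\sqrt\mu$ with $\phi(x^*)\ge2C_1$. Thus $v(0)-v(x^*)\ge1/(2C_1)$, and the Cauchy--Schwarz
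inequality gives $\|D_2v\|^2\ge c/\sqrt\mu$. Consequently $\lambda\le-c\,(\dt/\mu)^{1/2}$.

Since $Z_0=0$, the number $1+\lambda+(\frac12-\theta)\lambda^2$ is an eigenvalue of $R$. Its modulus is at
least $\frac12|\lambda|$ once $|\lambda|$ is large.
\end{proof}

The example extends to $k>3$ by adding terms $u_{x_jx_j}$. For $k=4$ one can also obtain a single
equation that is unstable for {\it every} order of the sweeps. Take $a_{44}=0$, and use a smooth
partition of unity in $x_4$ to join the three versions of \eqref{grushin} in which $x_1$, $x_2$ or $x_3$
plays the role of $x_2$. The hyperplanes $x_4=\text{const}$ decouple. For any order of the sweeps, there
is an $x_4$-interval on which Theorem \ref{th:3D} applies.

\subsection{The Heston model}

In two dimensions, instability can be caused by the mixed derivative.

\begin{theorem}\label{th:hestonunstable}
Consider the semidiscretization of Section \ref{sec:heston} with $\beta<1$ and $\rho\ne0$, and let the
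$y$-direction be swept first, so that $P=Q_yQ_x$. For each $\theta>0$ there are constants $c,C>0$ such
that
\[
r(R)\ge\max\big\{2,\ c\,(\dt/h)^{2(1-\beta)}\big\}\qquad\text{whenever}\quad Ch\le\dt\le y_{\max}.
\]
The same holds for the forward equation, discretized by the transposed matrices $A_j^{\rm T}$, if the
$x$-direction is swept first.
\end{theorem}
\begin{proof}
Put $\lambda=\dt/h$, which is large. Then $h$ is small. Restrict to the grid functions
$e^{\ii\phi x/h}v_l$ with an admissible angle $\phi\in[\pi/3,2\pi/3]$. In this proof, $\cO$-terms for
matrices refer to the maximum norm. We have
\[
(Z_xv)_l=\lambda l\,(\cos\phi-1-\tfrac12\ii h\sin\phi)\,v_l,\qquad
(Z_0v)_l=\tfrac12\ii\lambda\rho\sigma\sin\phi\;l\,(v_{l+1}-v_{l-1}).
\]
So $Q_x^{-1}$ is diagonal, with entry $1$ for $l=0$ and entries of modulus at most
$2/(\theta\lambda l)$ for $l\ge1$. The matrix $A_y$ has the form of $A_y^\circ$, with $p_l$, $q_l$ replaced by
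\[
\bar p_l=p_l-\kappa lh/\sigma^2>0,\qquad\bar q_l=q_l+\kappa lh/\sigma^2 .
\]
Hence $Q_y$ obeys the maximum principle: $Q_y^{-1}$ has nonnegative entries and norm at most one.

Let $W=Q_y^{-1}ZQ_x^{-1}$ and $W_0=Q_y^{-1}Z_0Q_x^{-1}$. Then
\begin{equation}\label{similar}
Q_xRQ_x^{-1}=I+W+\big(\theta W_0+(\tfrac12-\theta)W\big)W .
\end{equation}
Both $Q_y^{-1}Z_y$ and $Z_xQ_x^{-1}$ are $\cO(1)$, so $W=W_0+\cO(1)$. The entries of the tridiagonal
matrix $Z_0Q_x^{-1}$ are bounded, with the single exception of the entry $(1,0)$. This entry equals
$-\frac12\ii\lambda\rho\sigma\sin\phi$. With unit vectors $\mathbf e_l$ and $w=Q_y^{-1}\mathbf e_1$ we obtain
\begin{equation}\label{rankone}
W_0=\alpha\Pi_0+\cO(1),\qquad \Pi_0=w\,\mathbf e_0^{\rm T}/w_0,\qquad
\alpha=-\tfrac12\ii\lambda\rho\sigma\sin\phi\;w_0 .
\end{equation}
The maximum principle gives $0\le w_l\le w_1$. Row $0$ of $Q_yw=\mathbf e_1$ reads
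$(1+\theta\lambda\kappa\eta)\,w_0=\theta\lambda\kappa\eta\,w_1$, so $w_0\ge\frac12w_1$. Thus $\Pi_0$ is a
projection of norm at most $2$.

Next we bound $w_1$ from below. Define $\bar\pi_l$ by \eqref{weights} with $\bar p_l$, $\bar q_l$. Then
$\bar\pi_l\le\pi_l\le C(l+1)^{\beta-1}$ and $\bar\pi_1\ge c$. The matrix $Q_y$ is symmetric positive
definite for the inner product $\langle v,f\rangle=\sum\bar\pi_lv_l\overline{f_l}$. Take
$f_l=\max\{1-l/\lambda,0\}$, which vanishes at $l=m_2$ because $\lambda\le m_2$. Then
\[
\langle Q_yf,f\rangle=\sum_l\bar\pi_lf_l^2
+\tfrac12\theta\lambda\sigma^2\sum_l\bar\pi_l\bar p_l\,(f_{l+1}-f_l)^2\le C\lambda^\beta .
\]
By the Cauchy--Schwarz inequality,
\[
(\bar\pi_1f_1)^2=\langle Q_yw,f\rangle^2\le\langle Q_yw,w\rangle\langle Q_yf,f\rangle
\le C\,\bar\pi_1w_1\lambda^\beta .
\]
Hence $w_1\ge c\lambda^{-\beta}$, and so $|\alpha|\ge c\lambda^{1-\beta}$ is large.

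From \eqref{similar} and \eqref{rankone} we get
\[
Q_xRQ_x^{-1}=\tfrac12\alpha^2\big(\Pi_0+\cO(|\alpha|^{-1})\big).
\]
On the circle $|z-1|=\frac12$, the resolvent $\Pi_0/(z-1)+(I-\Pi_0)/z$ of $\Pi_0$ has norm at most $10$. A
perturbation of norm less than $\frac1{10}$ therefore leaves an eigenvalue inside this circle. Thus
$r(R)\ge\frac14|\alpha|^2$, which proves the first assertion.

For the forward equation with the $x$-direction first, $P$, $S$ and $Z$ are replaced by their
transposes. The transpose of the stability matrix is then $I+ZP^{-1}SP^{-1}$, which has the same
eigenvalues as \eqref{R}.
\end{proof}

The proof also applies to the Douglas and Hundsdorfer--Verwer schemes, as formulated in \cite{IHM13}. For
these, the right-hand side of \eqref{similar} becomes $I+W$ and
$I+(2I-Q_y^{-1}Q_x^{-1})W+\frac12W^2$, respectively. Their spectral radii are thus at least
$c(\dt/h)^{1-\beta}$ and $c(\dt/h)^{2(1-\beta)}$.

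Transposed semidiscretizations of the forward equation are used in the calibration of stochastic local
volatility models \cite{WIH18}. Theorem \ref{th:hestonunstable} makes no statement about the backward
equation with the asset direction swept first, which is the order used in \cite{IHF10}. For that order
Theorem \ref{th:heston} gives stability if $\dt\le ch$.

\section{Conclusions}\label{concl}

For degenerate diffusion, the unconditional von Neumann stability of the MCS scheme does not carry over
to variable coefficients, and no increase of $\theta$ restores it. The correct general condition is
$\dt\le c\,(h+\nu)$. It suffices for stability in any dimension, for every $\theta\ne\frac12$ above the von
Neumann threshold, and it cannot be improved apart from the constant. It is compatible with the scaling
$\dt\sim h$ that is natural for a second-order method. For the Heston model with the Feller condition
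violated, our results indicate that, if large time steps are taken, the variance direction should not
be swept first in the backward equation, nor last in the forward equation.

Several questions are not settled here. The positive results exclude $\theta=\frac12$, where the scalar
amplification factor tends to $-1$ in a stiff limit. They also exclude non-sectorial convection. Stability
is obtained in the mixed norm and for $R^nP^{-1}$ in $\ell^2$, but not for $R^n$ itself in $\ell^2$. The
constant $c$ is not explicit. Finally, at Dirichlet boundaries the second-order bound requires the
compatibility conditions (B1) and (B2).

\appendix
\section{Proof of Lemma \ref{le:garding}}\label{app}

{\it Commutator estimates.} Let $V_j=(I+X_j^*X_j)^{-1}$ and $W_j=X_jV_j$. The operators $V_j$, $W_j$ and
$X_jV_jX_j^*$ have norm at most one. Let $i\ne j$. By Lemma \ref{le:words}, for small $\eps$,
\[
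\re\big((I+X_j^*X_j)(I+X_i^*X_i)w,w\big)\ge\tfrac12\sum_{J\subset\{i,j\}}\|X_Jw\|^2 .
\]
Taking $w=V_iV_jX_{J'}^*f$ shows that
\begin{equation}\label{twores}
\|X_JV_iV_jX_{J'}^*\|\le2\qquad(J,J'\subset\{i,j\}).
\end{equation}
Now consider the identities
\begin{align*}
[V_i,V_j]&=V_jV_i\,[X_i^*X_i,X_j^*X_j]\,V_iV_j, &
[V_i,X_j]V_j&=-V_i\,[X_i^*X_i,X_j]\,V_iV_j,\\
[V_j,X_j]&=-V_j\,[X_j^*,X_j]X_j\,V_j, &
[V_j,B]&=-V_j\,[X_j^*X_j,B]\,V_j\qquad(B\in\cC).
\end{align*}
The middle factors lie in $\eps\cW(\{i,j\},\{i,j\})$ and $\eps\cW(\{i\},\{i,j\})$ in the first line, and in
$\eps\cW(\{j\},\{j\})$ in the second. By Lemma \ref{le:words} and \eqref{twores}, all four expressions are
$\cO(\eps)$, and so is $X_j[V_i,V_j]$. Hence, for all $i$, $j$ and all $B\in\cC$,
\begin{equation}\label{almost}
[V_i,V_j],\quad[V_i,W_j],\quad[V_i,B]\ =\ \cO(\eps).
\end{equation}
If $\|v\|_X=1$ and $j\notin J$, then $X_{J\cup\{j\}}v=X_jX_Jv+\cO(\eps)$ by Lemma \ref{le:words}. Using
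$[V_j,X_j]=\cO(\eps)$ and $W_j^*X_j=I-V_j$, we get
\begin{equation}\label{relations}
V_jX_{J\cup\{j\}}v=W_jX_Jv+\cO(\eps),\qquad W_j^*X_{J\cup\{j\}}v=(I-V_j)X_Jv+\cO(\eps).
\end{equation}

{\it Passage to the limit.} Suppose the lemma fails for some $\delta>0$. Then its inequality is violated
along a sequence of problems with $\eps\to0$, by vectors with $\|v\|_X=1$. Form the Hilbert space
ultraproduct of the spaces $\ell^2(G)$. That is, take all bounded sequences, with the limit of the inner
products along a fixed free ultrafilter, and factor out the null sequences. Bounded sequences of
operators act on this space, and we keep their names. Let $v_J$ be the class of the sequence $X_Jv$.

By \eqref{almost}, $V_1,\dots,V_k$ become commuting self-adjoint operators. Their joint spectral measure
$\mathcal P$ on $[0,1]^k$ commutes with all $W_j$ and $\Gamma_{ij}$. The relations \eqref{relations} become
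exact. So for a Borel set $\Sigma$ and $j\notin J$,
\[
(\mathcal P(\Sigma)V_jv_{J\cup\{j\}},v_{J\cup\{j\}})=(\mathcal P(\Sigma)v_J,W_j^*v_{J\cup\{j\}})
=(\mathcal P(\Sigma)(I-V_j)v_J,v_J).
\]
Let $\tau$ be the probability measure $\sum_J\|\mathcal P(\cdot)v_J\|^2$, and let $f_J(\lambda)$ be the
density of $\|\mathcal P(\cdot)v_J\|^2$ with respect to $\tau$. Then $\sum_Jf_J=1$ and
$\lambda_jf_{J\cup\{j\}}=(1-\lambda_j)f_J$, almost everywhere. The latter identity says that the sum
$f_J+f_{J\cup\{j\}}$ is divided between its two terms in the fractions $\lambda_j$ and $1-\lambda_j$.
Applying this for $j=1,\dots,k$ in turn gives
\[
f_J=\prod_{j\in J}(1-\lambda_j)\prod_{j\notin J}\lambda_j .
\]
Write $f_j=f_{\{j\}}$ and $v_j=v_{\{j\}}$. If $\lambda_j=1/(1+s_j^2)$ for all $j$, then
$f_j=s_j^2/\prod_i(1+s_i^2)$. Hence \eqref{thetastar} gives
\begin{equation}\label{pointwise}
\sum_jf_j+\gamma\sum_{i\ne j}\sqrt{f_if_j}\le2\theta_*\Big(1+\sum_jf_j\Big).
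\end{equation}
By continuity, this also holds where some $\lambda_j$ vanishes.

Finally, let $\phi=((f_i+\alpha)/(f_j+\alpha))^{1/4}$ with $\alpha>0$. The operator
$\phi(V_1,\dots,V_k)$ commutes with $\Gamma_{ij}$, so
\[
|(\Gamma_{ij}v_j,v_i)|=|(\Gamma_{ij}\phi\,v_j,\phi^{-1}v_i)|
\le\frac\gamma2\int(\phi^2f_j+\phi^{-2}f_i)\,d\tau
\le\gamma\int\sqrt{(f_i+\alpha)(f_j+\alpha)}\,d\tau .
\]
Let $\alpha\to0$ and integrate \eqref{pointwise}. This gives
\[
\sum_j\|v_j\|^2+\sum_{i\ne j}(\Gamma_{ij}v_j,v_i)\le2\theta_*\Big(1+\sum_j\|v_j\|^2\Big).
\]
By the choice of the sequence, however, the left-hand side exceeds the right-hand side by at least
$\delta$. This contradiction proves the lemma. \hfill$\blacksquare$

\end{document}
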